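\documentclass{article}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand\R{\mathbf{R}}
\newcommand\Z{\mathbf{Z}}

\title{Realizing 3-Polytopes of Subexponential Growth\\ with Logarithmically Many Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many bits are needed to write down a convex 3-polytope of a given combinatorial type. We show that $O(\log n)$ bits per rational coordinate suffice if the vertex--facet incidence graph has subexponential growth, or if the graph of the polytope has bounded pathwidth. Such a polytope can also be described by inequalities with integer coefficients of polynomial size. The bound is optimal up to a constant factor, and the facets need not be triangles. Every 3-connected planar graph attains the bound after the addition of at most $\varepsilon n$ edges.

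We first construct a well-conditioned real realization by a lifting. We then replace its vertices and facets by nearby rational ones, in boundedly many rounds and without losing any coplanarity. In regions that look like the square grid this is made possible by planting small patches of trapezoids.
\end{abstract}

\section{Introduction}

By Steinitz's Theorem every 3-connected planar graph is the graph of a convex 3-polytope, and the coordinates can be taken rational. It is a long-standing problem how short these coordinates can be. Ziegler~\cite[Problem~4.16]{Z} asked for the size of the smallest integer grid, and the main question is whether it is polynomial in the number $n$ of vertices. A polynomial grid would in particular give coordinates with $O(\log n)$ bits.

For a simplicial polytope the problem is one of real geometry, since a realization that is far from degenerate can be rounded. In general, rounding destroys the facets. Think of a long twisted tube of quadrilaterals. Each quadrilateral imposes a cubic equation on its vertices, and if we solve these equations one after another along the tube, the numbers keep growing. In this paper we show how to avoid this growth for large classes of polytopes.

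\paragraph{Our results.}
Let $G$ be the graph of a 3-polytope. The \emph{incidence graph} $Q$ has the vertices and faces of $G$ as its \emph{nodes}, and joins each face to its vertices. A \emph{$b$-bit realization} is a realization in $\R^3$ in which every vertex and every facet plane has integer homogeneous coordinates with at most $b$ bits.

Let $c>0$ be the absolute constant of Lemma~\ref{lem:expand}. Consider the rooted trees in $Q$ that use only nodes of degree at least 4 in $Q$, and in which every node has at most four children. The \emph{branching depth} $h(G)$ is the largest $h$ for which such a tree has height at most $h$ and at least $(1+c)^h$ nodes. If there is no such tree we set $h(G)=0$.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that every 3-polytope with $n$ vertices and graph $G$ has a realization with $C^{h(G)+1}\log n$ bits.
\end{thm}

\begin{cor}\label{cor:classes}
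A 3-polytope has a realization with $O(\log n)$ bits if
\begin{enumerate}
\item[(a)] every ball of radius $r$ in $Q$ has at most $g(r)$ nodes, for a fixed function $g(r)=2^{o(r)}$, or
\item[(b)] its graph has pathwidth at most $k$, for a fixed $k$.
\end{enumerate}
In particular, it can be realized as $\{x : Ax\le b\}$ with integer entries of size $n^{O(1)}$.
\end{cor}

\begin{cor}\label{cor:eps}
For $0<\varepsilon\le1/2$, every 3-connected planar graph with $n$ vertices can be extended by at most $\varepsilon n$ edges to the graph of a 3-polytope that has a realization with $\varepsilon^{-O(1)}\log n$ bits.
\end{cor}

These results do not settle the polynomial grid question, for two reasons. Different vertices get different denominators, and the bound deteriorates when $h(G)$ is unbounded.

\paragraph{Related work.}
The usual route to small coordinates is to lift a barycentric embedding of Tutte~\cite{T}. It was followed by Onn and Sturmfels~\cite{OS}, by Richter-Gebert~\cite{RG}, and by Rib\'o Mor, Rote, and Schulz~\cite{RRS}, who obtain integer coordinates with $O(n)$ bits. We know of no better published order of magnitude for either class in Corollary~\ref{cor:classes}.

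Demaine and Schulz~\cite{DS} embed stacked polytopes on a polynomial grid, and Igamberdiev and Schulz~\cite{IS} transfer this to the duals of stacked 3-polytopes. Pak and Wilson~\cite{PW} obtain a subexponential grid for certain triangulations. All of these polytopes are simplicial or simple, and so have branching depth~0.

Constructing the vertices and facets in an order in which each is incident to at most three earlier ones is the classical idea behind the Legendre--Steinitz formula for the dimension of the realization space; see Rastanawi, Sinn, and Ziegler~\cite{RSZ}. Das and Goodrich~\cite{DG} used parallel rounds to limit the growth of the numbers for triangulations.

\paragraph{Our contribution.}
We first choose stresses whose lifting is far from degenerate. They come from a decomposition of the graph into three-legged stars along a Schnyder wood. The decomposition resembles the tripods of Dujmovi\'c et al.~\cite{DJ}, and the idea of weighting the pieces by their size, so that losses telescope, is taken from~\cite{DS}. We estimate areas by counting spanning forests.

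Next we run the classical construction in parallel. This alone does not suffice, because a region in which all nodes have degree 4 contains no node that could be constructed last. In such regions we therefore force small groups of nine vertices onto three parallel planes. The quadrilaterals between them become trapezoids, as in the nets of Sauer and Graf~\cite{SG}, and some incidences become consequences of the others. Once these patches are in place, only exponential branching can make the construction take many rounds.

\section{Specifying the geometry}

\subsection{Notation}

We call a positive quantity \emph{moderate} if it is at most $n^{O(1)}$, and \emph{noticeable} if it is at least $n^{-O(1)}$. The implied constants are absolute.

We use two standard facts. A connected plane graph of minimum degree at least 3 is simple and 3-connected if its faces are bounded by cycles and any two of them meet in an edge, in a vertex, or not at all. If $G$ is 3-connected, then $Q$ is a simple quadrangulation in which every 4-cycle bounds a face. Until the proof of Theorem~\ref{thm:main} we assume that $G$ has a triangular outer face $a_1a_2a_3$.

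We represent the vertices and the facet inequalities of a realization by unit vectors in $\R^4$. Thus $\langle v,f\rangle=0$ if $v\in f$, and $\langle v,f\rangle>0$ otherwise. The realization is \emph{robust} if its affine coordinates are moderate and all these positive numbers are noticeable. A list of unit vectors is \emph{well independent} if its smallest singular value is noticeable.

\begin{lem}\label{lem:indep}
In a robust realization any three neighbors of a node of $Q$ are well independent.
\end{lem}
\begin{proof}
By symmetry consider vertices $v_1,v_2,v_3$ of a face $f$, and let $y=\sum\alpha_iv_i$. We may assume $\alpha_2\alpha_3\ge0$. Let $g$ be the sum of the two faces that share with $f$ an edge at $v_1$. Then $g$ vanishes on $v_1$ and is noticeable on $v_2$ and $v_3$. Hence $|\alpha_2|+|\alpha_3|$ is at most a moderate multiple of $\|y\|$, and then so is $|\alpha_1|$.
\end{proof}

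\subsection{Flat embeddings and liftings}

Fix $a_1,a_2,a_3$ at $(0,0),(1,0),(0,1)$ and give every inner edge $e$ a \emph{stress} $\omega_e>0$. The \emph{flat embedding} $p$ is defined by the equilibrium $\sum_u\omega_{uv}(p_u-p_v)=0$ at all inner vertices $v$. By Tutte's theorem it is a plane drawing with strictly convex faces. By the Maxwell--Cremona correspondence there is a concave function $z$ that vanishes on the outer edges, is affine on every inner face, and whose gradient jumps by $\omega_{uv}\|p_u-p_v\|$ across the edge $uv$. The region under the graph of $z$ is the \emph{lifting}, and it realizes $G$; see~\cite{RG}.

\begin{lem}\label{lem:robust}
Suppose that all stresses are noticeable and moderate, and that all edge lengths and face angles of the flat embedding are noticeable. Then the lifting is robust.
\end{lem}
\begin{proof}
Suppose an angle at an inner vertex $v$ equals $\pi-\delta$. Consider the components of the edges at $v$ in the direction opposite to the bisector of this angle. All of them are at least $-\delta$. Unless $\delta$ is already noticeable, a third edge at $v$ has a noticeable component, and then the equilibrium forces $\delta$ to be noticeable. So any three consecutive vertices of a face span a noticeable area. It follows that the faces at any vertex cover a neighborhood of noticeable radius within the outer triangle, which is a full disk for an inner vertex.

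Let $z_f$ be the affine function of an inner face $f$, and let $v\notin f$. The distance from $p_v$ to $f$ is noticeable, and so are the angles of $f$. Hence $p_v$ lies a noticeable distance beyond the line of some edge of $f$. If $g$ is the other face at this edge, then $z_f(p_v)-z(p_v)\ge z_f(p_v)-z_g(p_v)$ is noticeable.

For the outer face, let $v$ be an inner vertex and $f\ni v$. The function $z_f$ is nonnegative on the outer triangle and noticeable at some point of it. Since $p_v$ is a noticeable distance from the boundary, $z(p_v)=z_f(p_v)$ is noticeable. Finally, all $z_f$ have moderate coefficients.
\end{proof}

\subsection{The star decomposition}

We use the following properties of a Schnyder wood of a 3-connected plane graph~\cite{F}. Every edge is directed in one or both ways, and each direction has one of the colors $1,2,3$. For each $i$ the edges of color $i$ form a spanning tree directed toward $a_i$. The paths $P_i(v)$ from an inner vertex $v$ to the roots $a_i$ share only $v$. Moreover, there are functions $r_1,r_2,r_3$ on the vertices (the region counts) with the following property.
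\begin{quote}
If $u\to v$ has color $i$ and $\{i,j,k\}=\{1,2,3\}$, then $r_i(v)>r_i(u)$ and $r_k(v)\le r_k(u)$. Equality holds only if the edge is also directed $v\to u$ in color $j$.
\end{quote}

We grow a spanning subgraph $H$, starting from the outer triangle. In each step we pick a vertex $v\notin H$ and add the three paths $P_i(v)$, each up to its first vertex in $H$. They form a \emph{star} with \emph{center} $v$, three \emph{legs}, and three \emph{ends}. The vertices of a star other than its ends are its \emph{own} vertices. The legs and the outer edges are called \emph{lines}. The edges that are never added are \emph{chords}.

\begin{lem}\label{lem:lines}
Every line is an induced path of $G$. At every stage $H$ has a drawing with convex faces in which three vertices of an inner face are collinear if and only if they lie on a common line, and in which every center is a convex combination of the ends of its star.
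\end{lem}
\begin{proof}
Let $L$ be a line of color $i$. Along $L$ the function $r_i$ increases, while $r_j$ and $r_k$ weakly decrease. Let $u$ precede $v$ on $L$, and let $uv$ be an edge. If it is directed $u\to v$, this direction has color $i$ and the edge belongs to $L$. Otherwise it is directed only $v\to u$, in a color other than $i$, say $j$. Then $r_k(u)<r_k(v)$, a contradiction.

The ends $e_j,e_k$ of a star with center $v$ satisfy $r_j(e_j)>r_j(v)\ge r_j(e_k)$, and likewise $r_k(e_k)>r_k(e_j)$. So they do not both lie on a line of color $i$. By induction the three ends are therefore not collinear. We place the center inside their triangle and draw the legs straight. This splits a convex face into three convex faces whose sides are again subpaths of lines.
\end{proof}

For a star $\sigma$ let $K_\sigma$ be the component of $G-V(H)$ that contains its center just before $\sigma$ is added. Its \emph{weight} is $w_\sigma=\sum_{v\in K_\sigma}\deg v\le 6n$. Inclusion of the sets $K_\sigma$ makes the stars a rooted forest. Every end of $\sigma$ is an outer vertex or an own vertex of an ancestor of $\sigma$.

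\begin{lem}\label{lem:balance}
The centers can be chosen such that the forest has height $O(\log n)$ and, for every star $\sigma$, the sum of $w_\tau^2$ over its proper descendants $\tau$ is at most $24w_\sigma^2$.
\end{lem}
\begin{proof}
Let $K$ be a component of $G-V(H)$, and contract $H$ to a root. The fundamental cycle lemma of Lipton and Tarjan~\cite{LT} gives two paths $P_1(u)$ and $P_1(u')$, taken inside $K$, whose removal leaves components with at most $2/3$ of the weight of $K$. We cover these paths with at most four stars.

The star at $u$ covers the first path. The second path $P$ meets the first leg of this star in a final segment. It meets the second leg in a subpath. Indeed, let $q$ precede $q'$ on $P$, with both on that leg. As $r_1(q')>r_1(q)$, the vertex $q'$ precedes $q$ on the leg. Hence $r_3(q)=r_3(q')$, and all edges of $P$ between them are directed backward in color 2. The third leg is symmetric. So at most three segments of $P$ remain. In the order along $P$ we add a star at the first vertex of each segment. Its first leg covers the segment, and its other legs miss the rest of $P$.

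We repeat this in every remaining component. Then the weight drops by a factor $2/3$ within any eight generations. The descendants of $\sigma$ in one generation have total weight at most $w_\sigma$. So the sum of squares is at most $w_\sigma^2\sum_{j\ge1}(2/3)^{\lfloor j/8\rfloor}\le24w_\sigma^2$.
\end{proof}

\subsection{Flat sites}

Put $R=1000$. A vertex is a \emph{site} if all nodes within distance $R$ of it in $Q$ have degree 4. A set of sites is \emph{separated} if their mutual distances in $Q$ exceed $4R$.

\begin{lem}\label{lem:flat}
For every site there is a local isomorphism $\varphi$ from the part $[-10,10]^2$ of the square tiling to $G$ that maps the origin to the site, such that $\varphi(x)=\varphi(y)$ if and only if $x-y\in\Z t$. Here either $t=0$, or $t=(t_1,t_2)\in\Z^2$ with $|t_2|\ge\max(3,|t_1|)$.
\end{lem}
\begin{proof}
Regard the faces near the site as unit squares. The exponential map $\varphi$ is a local isometry on the disk of radius 150. Suppose $\varphi(x)=\varphi(y)$ for distinct $x,y$ of norm at most 15. Then some orientation-preserving symmetry $\psi$ of the tiling maps $x$ to $y$ and satisfies $\varphi\circ\psi=\varphi$ near $x$, and hence within distance 135 of $x$. If $\psi$ were a rotation, $\varphi$ would not be locally injective at its center. So $\psi$ is a translation.

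Two independent translations of this kind would span a parallelogram whose image is open and closed. Then all nodes would have degree 4, against Euler's formula. So all these translations are parallel, and by the Euclidean algorithm the identifications are generated by a single vector $t$.

If $0<\|t\|_\infty\le2$, then $0$ and $t$ are joined by a path of length at most 4 in the incidence graph of the tiling. Its image is a closed walk in $Q$. Such a walk retraces itself or bounds a face, so its lift is closed, a contradiction. Finally, a quarter turn of the coordinates gives $|t_2|\ge|t_1|$ if necessary.
\end{proof}

Near a site we write $(i,j)$ for the vertex $\varphi(i,j)$, and $[i,j]$ for the face with lower left corner $(i,j)$. \emph{Strip $j$} consists of the faces $[i,j]$. The site is \emph{prismatic} if $t=\pm(0,3)$.

\section{The construction}

The construction has four steps. We choose stresses that give a robust lifting. We then modify it near the sites. Next we divide the nodes into rounds, and finally we replace them by integer vectors, round by round.

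\subsection{Balancing the stresses}

The \emph{mass} $m(v)$ of a vertex is the largest weight of a star that has $v$ as its center or as an end, and $m(v)=1$ if there is no such star. Every chord gets stress 1. For an edge $uv$ of a star of weight $w$ we set
\[
\frac1{\omega_{uv}}=\frac{\min(m(u),w)^2+\min(m(v),w)^2}{w^4},
\]
and we call $1/\omega_{uv}$ its \emph{resistance}. All stresses lie between $1$ and $(6n)^4$. The own vertices of the star have mass at most $w$. By Lemma~\ref{lem:balance}, the squared masses of those other than the center sum to at most $w+3\cdot24w^2\le73w^2$. Hence
\begin{equation}\label{eq:leg}
2/w^2\le\text{total resistance of a leg}\le148/w^2.
\end{equation}

\begin{lem}\label{lem:area}
Any three vertices $q_1,q_2,q_3$ of an inner face that do not lie on a common line span a noticeable area in the flat embedding.
\end{lem}
\begin{proof}
We join the three vertices to the outer triangle by disjoint paths. Then we show that a noticeable part of the spanning forests contains these paths.

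\emph{The paths.} We remove the stars from $H$ in reverse order. We maintain three tokens, initially at the $q_i$, that lie on a common face and are not collinear in the drawing of Lemma~\ref{lem:lines}. Suppose a token sits on an own vertex of the last star $\sigma$. Then two legs of $\sigma$ are sides of the face, and we treat them in turn. If a leg carries two tokens, we slide them apart to its endpoints. If it carries a single token, we slide it to an endpoint that keeps the triple noncollinear. This is possible because the signed area is affine in each point. For the same reason, a token that is now at the center can be slid on to one of the three ends. That end carries no other token, so no other token has used the leg leading to it.

After erasing retraced edges, the routes of the tokens are three disjoint paths to the outer vertices. Let $S$ be their edge set and $U$ their set of inner vertices of $G$. Let $S_\sigma$ be the part of $S$ in $\sigma$, and let $U_\sigma$ be the set of own vertices of $\sigma$ in $U$. Let $I_\sigma$ be the set of own vertices that carried a token when we began to treat $\sigma$.

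\emph{Forests.} Let $\Delta$ be the weighted Laplacian restricted to the inner vertices. Brackets denote principal submatrices. Consider the spanning forests with three trees rooted at $a_1,a_2,a_3$, each weighted by the product $\omega(\cdot)$ of its stresses. Their total weight is $\det\Delta$. By the all minors matrix tree theorem~\cite{Ch}, twice the signed area of $q_1q_2q_3$, multiplied by $\det\Delta$, is the signed weight of the forests in which the $q_i$ lie in different trees. The sign is that of the permutation that matches the $q_i$ to the roots. Both triples lie on faces, so by planarity these permutations differ by cyclic shifts, and the signs agree. Counting only the forests that contain $S$, and using Jacobi's identity, we get
\[
2\,\mathrm{area}(q_1q_2q_3)\ge\omega(S)\det\big(\Delta^{-1}[U]\big).
\]

Regard $\Delta^{-1}$ as the covariance of a Gaussian vector. The determinant above is the product, over the stars, of the determinants of the covariance on $U_\sigma$ conditioned on the earlier sets $U_\tau$. Conditioning on all own vertices of earlier stars can only decrease each factor. It leaves the covariance $\Delta[K_\sigma]^{-1}$ on $K_\sigma$.

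On the own vertices of $\sigma$ this covariance is $(\Delta_\sigma+\Lambda)^{-1}$. Here $\Delta_\sigma$ is the Laplacian of the star with its ends held at 0, and the positive semidefinite form $\Lambda$ gives the least energy of the other edges that meet $K_\sigma$. Apply Jacobi's identity, drop $\Lambda$ from the numerator, and use $\det(\Delta_\sigma+\Lambda)\le\det\Delta_\sigma\cdot\exp\operatorname{tr}(\Delta_\sigma^{-1}\Lambda)$. This gives
\begin{equation}\label{eq:factor}
\omega(S_\sigma)\det\big((\Delta_\sigma+\Lambda)^{-1}[U_\sigma]\big)\ \ge\ \pi_\sigma\exp\big(-\operatorname{tr}(\Delta_\sigma^{-1}\Lambda)\big),
\end{equation}
where $\pi_\sigma=\omega(S_\sigma)\det(\Delta_\sigma^{-1}[U_\sigma])$. The number $\pi_\sigma$ is the probability that a weighted random spanning forest of the star alone, rooted at its ends, contains $S_\sigma$.

\emph{The trace.} Write $w=w_\sigma$. The trace is the expectation of $\Lambda$ on a centered Gaussian vector $\phi$ with covariance $\Delta_\sigma^{-1}$. The variances of $\phi$ are effective resistances, so by~\eqref{eq:leg} they are at most $148/w^2$. Extend $\phi$ by 0 outside $K_\sigma$, and then harmonically over one descendant star after another. All new values are convex combinations of old ones, so the variance bound persists. By~\eqref{eq:leg}, a descendant $\tau$ has expected energy at most $\frac32w_\tau^2\cdot148/w^2$. Each of the at most $w$ chords has expected energy at most $4\cdot148/w^2$. By Lemma~\ref{lem:balance} the trace is $O(1)$.

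\emph{The probability.} A forest of the star omits one edge on each of two legs. By~\eqref{eq:leg} its probability is at least a constant times $w^4$ times the product of the two omitted resistances. At least two legs are not contained in $S_\sigma$. Each of them has an edge outside $S_\sigma$ that is incident to the center, to an end, or to a vertex of $I_\sigma$ inside that leg. Therefore
\[
\pi_\sigma=\Omega\Big(\prod_{q\in I_\sigma}(m(q)/w_\sigma)^2\Big).
\]

A token leaves $\sigma$ at a vertex of mass at least $w_\sigma$. So along each path the ratios $m(q)/w_\sigma$ telescope to at least $1/(6n)$. Each path moves from stars to their ancestors, so only $O(\log n)$ stars have $U_\sigma\ne\emptyset$. Multiplying~\eqref{eq:factor} over these stars gives an area of at least $2^{-O(\log n)}(6n)^{-6}$.
\end{proof}

\begin{lem}\label{lem:real}
The lifting for these stresses is robust.
\end{lem}
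\begin{proof}
Let $uv$ be an edge of an inner face $f$. Since lines are induced and edge-disjoint, at most one line contains both $u$ and $v$, and that line misses some vertex $y$ of $f$. If there is no such line, let $y$ be any third vertex of $f$. By Lemma~\ref{lem:area} the triangle $uvy$ has noticeable area. Hence the length of $uv$ and the angles of $f$ at $u$ and $v$ are noticeable. Now apply Lemma~\ref{lem:robust}.
\end{proof}

\subsection{Planting trapezoids}

Fix a separated set of sites. At each of them we call the nine vertices $(i,j)$ with $|i|,|j|\le1$ \emph{sliding}. The \emph{main strips} are the strips $-1$ and $0$, and at a prismatic site also strip $1$.

\begin{lem}\label{lem:plant}
The graph $G$ has a robust realization with the following property. There are a noticeable rational number $\eta$ and, for every chosen site, a rational affine function $\xi$ on $\R^3$, all with $O(\log n)$ bits, such that:
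\begin{enumerate}
\item[(a)] every sliding vertex $(i,j)$ lies on the plane $\Pi_i=\{\xi=i\eta\}$;
\item[(b)] for every main strip $j$ and $i=\pm2$, the values of $\xi$ at $(i,j)$ and $(i,j+1)$ differ noticeably;
\item[(c)] unless the site is prismatic, $|\xi|$ is noticeable at $(0,2)$ and $(0,-2)$.
\end{enumerate}
\end{lem}
\begin{proof}
At every chosen site delete the edges from $(i,j)$ to $(i,j+1)$ for $|i|\le1$ and $-2\le j\le1$. Then suppress the vertices of degree 2, and call the result $G'$. The suppressed vertices are the sliding ones and, if $|t_2|=4$, possibly some vertices $(i,2)$.

The graph $G'$ is 3-connected. To see this, lift its faces near a site to the tiling. They become rectangles of height 1. Two such rectangles meet in a point, in a vertical edge, in a horizontal segment whose inner lattice points are all suppressed, or not at all. Since $t=0$ or $|t_2|\ge3$, a rectangle meets no other lift of itself and at most one lift of any other face.

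Realize $G'$ by Lemma~\ref{lem:real}. Place the suppressed vertices that are not sliding at equal distances on their edges. The sliding vertices have to be placed on the three edges $E_j$ from $(-2,j)$ to $(2,j)$, for $|j|\le1$.

The edges $E_{-1},E_0$ are opposite sides of one facet, and $E_0,E_1$ are opposite sides of another. Hence the plane through the three midpoints separates the three left endpoints from the three right endpoints. By robustness and Lemma~\ref{lem:indep}, each endpoint spans a noticeable volume with the midpoints. So all affine functions in a ball of noticeable radius around a normalized equation of this plane separate the endpoints with a noticeable margin.

Condition~(b) excludes at most six thin slabs from this ball. Condition~(c) excludes one slab for each of the vertices $(0,\pm2)$ that is not sliding. If such a vertex is sliding and the site is not prismatic, then it equals some $(\pm1,j)$, and (c) will follow from~(a). We can therefore choose $\xi$ in the ball with $O(\log n)$ bits. We choose $\eta$ such that $\xi\le-2\eta$ at all left endpoints and $\xi\ge2\eta$ at all right endpoints.

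Give every sliding vertex $(i,j)$ a parameter, which ranges over the segment of $E_j$ where $|\xi-i\eta|\le\eta/3$. Subdivide the edges of $G'$ at the chosen points, and split their resistances in proportion to the lengths. This changes neither the flat embedding nor the lifting, and the stresses stay noticeable and moderate. Now draw the deleted edges again. All edge lengths and angles of the resulting drawing of $G$ are noticeable. This is because three vertices on a face of $G'$, subdivision points included, either lie on one side or span a noticeable area.

Finally give the deleted edges a stress $\delta>0$. The inverse Laplacian has moderate norm. So the flat embedding and the lifting move by at most a moderate multiple of $\delta$, uniformly in the parameters. Choose $\delta$ noticeable but small enough. Then the lower bounds above persist, and by Lemma~\ref{lem:robust} the lifting is a robust realization of $G$.

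Moreover, the value of $\xi-i\eta$ at the vertex $(i,j)$ depends continuously on all parameters. It is negative at one end of the range of its own parameter and positive at the other end, whatever the remaining parameters are. By the Poincar\'e--Miranda theorem, applied to all sites at once, these values vanish simultaneously for some choice of the parameters. This gives~(a).
\end{proof}

\subsection{Dividing the nodes into rounds}

The \emph{patch} of a chosen site consists of its nine sliding vertices, the faces $[i,j]$ with $-2\le i\le1$ in the main strips, and the faces that contain $(0,1)$ or $(0,-1)$. Let $N_0$ be the set of nodes outside all patches. Let $N_{k+1}$ be the set of nodes of $N_k$ with at least four neighbors in $N_k$.

\begin{lem}\label{lem:expand}
Suppose the separated set of sites is maximal, and let $c=4^{-10R}/100$. Let $A\subseteq B\subseteq N_0$ be such that every node of $A$ has at least four neighbors in $B$. Then $|B|\ge(1+c)|A|$.
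\end{lem}
\begin{proof}
Suppose not. Passing to a component, we may assume that the induced plane graph $Q[B]$ is connected. Its faces have even length at least 4, and Euler's formula reads
\[
\sum_{\text{nodes}}(\text{degree}-4)+\sum_{\text{faces}}(\text{length}-4)=-8.
\]
Only the nodes of $B\setminus A$ give negative terms, so the positive terms sum to at most $4c|A|$.

Call a node \emph{regular} if it has degree 4 in $Q[B]$ and all its faces there have length 4. These faces are faces of $Q$. So a regular node has degree 4 in $Q$, and all its neighbors lie in $B$. There are at most $17c|A|$ irregular nodes, and their degrees in $Q[B]$ sum to at most $72c|A|$. Hence fewer than $|A|$ nodes lie within distance $10R$ of an irregular node in $Q[B]$.

It follows that some ball of radius $10R$ in $Q$ consists of regular nodes. Its center or a neighbor of the center is a site. By maximality the ball contains a chosen site, which is not in $N_0$. This is a contradiction.
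\end{proof}

\begin{lem}\label{lem:rounds}
If the separated set of sites is maximal, then $N_{h(G)+2}=\emptyset$.
\end{lem}
\begin{proof}
Suppose $N_{h+1}\ne\emptyset$, and let $A_0$ consist of one of its nodes. For $0\le j<h$, obtain $A_{j+1}$ from $A_j$ by adding four neighbors in $N_{h-j}$ for every node that is new in $A_j$. By Lemma~\ref{lem:expand}, $|A_h|\ge(1+c)^h$. The set $A_h$ lies in $N_1$, and it is spanned by a tree of height at most $h$ with at most four children per node. So $h\le h(G)$.
\end{proof}

\subsection{Rounding to integer vectors}

\begin{lem}\label{lem:round}
If $N_k=\emptyset$ for some separated set of sites, then $G$ has a realization with $2^{O(k+1)}\log n$ bits.
\end{lem}
\begin{proof}
We start from the realization of Lemma~\ref{lem:plant}, and call its unit vectors \emph{nominal}. In a main strip $j$ the three edges that lie in $\Pi_{-1},\Pi_0,\Pi_1$ are parallel. Let $d_j$ be their common point at infinity. It lies on these three planes and on all four patch faces of the strip.

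The planes $\Pi_i$ are already rational, and we keep them. We will construct integer vectors for all nodes and all points $d_j$ in stages. Each object is made orthogonal to at most three planes $\Pi_i$ or objects from earlier stages, called its \emph{parents}. In the nominal realization it is orthogonal to its parents, and they are well independent.

\emph{Outside the patches.} For $l=k-1,\dots,0$ we construct first the vertices and then the faces in $N_l\setminus N_{l+1}$. The parents of a node are all its earlier neighbors. They lie in $N_l$, so there are at most three, and Lemma~\ref{lem:indep} applies.

\emph{A patch that is not prismatic.} We use seven further stages.
\begin{enumerate}
\item Each $d_j$ has the parents $\Pi_0$ and $\Pi_1$. It then lies on $\Pi_{-1}$ too.
\item The faces $[-2,j]$ and $[1,j]$ of a main strip have as parents $d_j$ and their two vertices outside the patch.
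\item A vertex $(i,j)$ with $|i|=|j|=1$ has as parents $\Pi_i$ and its earlier faces. These are at most two, and they contain $(2i,j)$.
\item The patch faces outside the main strips have their earlier vertices as parents. These are at most three, because each such face contains $(0,1)$ or $(0,-1)$.
\item The vertices $(0,\pm1)$ have as parents $\Pi_0$ and their two faces from stage~4.
\item The faces $[-1,j]$ and $[0,j]$ of a main strip have as parents $d_j$ and their two earlier vertices.
\item A vertex $(i,0)$ has as parents $\Pi_i$ and two faces $[i',-1]$ and $[i',0]$ from stage~6 that contain it.
\end{enumerate}

We check that the parents are well independent. In stages 2 and 6 the point $d_j$ is at infinity and annihilated by $\xi$, while $\xi$ differs noticeably on the two vertices. In stages 3, 5, and 7 there is a vertex that lies on the parent faces and has noticeable distance from the parent plane. It is $(2i,j)$, $(0,\pm2)$, and a horizontal neighbor of $(i,0)$, respectively. Stage~1 is clear, and stage~4 is Lemma~\ref{lem:indep}.

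The only incidences that we have not imposed are those between a vertex $(i,0)$ and its two remaining faces. They hold automatically. Indeed, consider a main strip $j$, and let $o=(i,\pm1)$ be the neighbor of $(i,0)$ across it. The planes $[i-1,j]$, $[i,j]$, and $\Pi_i$ all contain the two distinct points $o$ and $d_j$. So they have a common line. The vertex $(i,0)$ lies on two distinct ones among them, and hence on all three.

\emph{A prismatic patch.} We carry out stages 1 and 2 for all three strips. Next, each vertex $(\pm1,j)$ gets as parents $\Pi_{\pm1}$ and its two faces from stage~2. Then each face $[-1,j]$ gets its two earlier vertices. They are collinear with $d_j$, so the face contains $d_j$. Then each vertex $(0,j)$ gets $\Pi_0$ and its two earlier faces. Finally, each face $[0,j]$ gets $(0,j)$, $(1,j)$, and $d_j$. It contains its other two vertices, because $(i,j)$, $(i,j+1)$, and $d_j$ are collinear for $i=0,1$. Independence is checked as before.

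\emph{The numbers.} There are at most $T=2k+7$ stages. Let $\rho\le1/2$ be a noticeable lower bound for the singular values of all nominal lists of parents, for the positive products $\langle v,f\rangle$, and for the homogenizing coordinates of the vertices. Let $M$ be a large integer.

To construct an object with nominal vector $y$, round $My$ to an integer vector. Project it onto the orthogonal complement of the constructed parents, and multiply by their Gram determinant. The result is an integer vector. If the parents have norm at most $L$, its norm is at most $L^6(M+1)$.

Suppose the directions of the parents are within $\delta$ of the nominal ones, where $\delta$ is at most a small constant times $\rho$. Then the projection differs from the nominal projection by $O(\delta/\rho)$. So the new direction is within $O(\delta/\rho+1/M)$ of $y$. Take $M=\lceil(C_0/\rho)^{T+1}\rceil$ for a large constant $C_0$. Then all directions stay within $\rho/10$ of the nominal ones, and all vectors have $O(6^T(\log M+\log n))=2^{O(k+1)}\log n$ bits.

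All incidences now hold exactly, and all other products $\langle v,f\rangle$ are positive. Hence every face of $G$ defines a facet of the convex hull of the new points, with the correct vertex set. Every edge of $G$ is the intersection of two of these facets. So these facets have the correct edges, and no other facet is adjacent to them. The convex hull therefore realizes $G$.
\end{proof}

We can now prove the statements from the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G$ has a triangular face, combine Lemmas~\ref{lem:rounds} and~\ref{lem:round}. Otherwise the dual graph has a triangular face. It has the same incidence graph and at most $2n$ vertices. We realize the dual and exchange the roles of vertex and facet vectors. The sum of the new facet vectors is positive on all new vertices. We complete it by three standard coordinates to an integer change of basis, and use it as the homogenizing coordinate. This changes the number of bits by a constant factor.
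\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
Write $h=h(G)$. In case~(a) we have $(1+c)^h\le g(h)$, so $h$ is bounded.

In case~(b) take a path decomposition of $G$ with bags of size at most $k+1$. Assign every edge to a bag that contains it. Add every face to all bags from the first to the last one that is assigned one of its edges. This gives a path decomposition of $Q$. A face added to a bag has at least two vertices in that bag. Two vertices share at most two faces, so by planarity at most $6(k+1)$ faces are added to any bag. Thus $Q$ has pathwidth $p<7(k+1)$.

Consider a tree of degree at most 5, diameter at most $2h$, and pathwidth at most $p$. It has a path that meets all bags, and removing this path lowers the pathwidth. By induction the tree has at most $(12h+6)^p$ nodes. So $(1+c)^h\le(12h+6)^p$, and again $h$ is bounded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eps}]
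Choose a maximal separated set of sites. Lemma~\ref{lem:expand} does not use the outer triangle, and it gives $|N_k|=O((1+c)^{-k}n)$. For every face $f\in N_k$ that has $s$ vertices in $N_k$, add $O(s)$ diagonals, such that these vertices lie only in triangular parts of $f$ and at most one part is not a triangle. As $Q$ is planar, this adds $O(|N_k|)$ edges.

The new edges affect the $R$-neighborhoods of only $O(|N_k|)$ chosen sites. We give up these sites and triangulate all faces at their sliding vertices. For $k=O(\log(1/\varepsilon))$ we have added at most $\varepsilon n$ edges, and the graph is still simple, planar, and 3-connected.

Form the sets $N'_l$ for the new graph and the remaining sites. The new triangles are not in $N'_1$. Apart from isolated nodes, what is left is a subgraph of the old graph $Q[N_0]$ with no edge inside $N_k$. Hence $N'_{k+2}=\emptyset$. If the new graph has a triangular face, Lemma~\ref{lem:round} finishes the proof.

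If $\varepsilon n\ge2$, we ensure a triangular face beforehand by adding one diagonal, and use $\varepsilon/2$ in place of $\varepsilon$. If $\varepsilon n<2$, the claim follows from the bound of $O(n)$ bits in~\cite{RRS}.
\end{proof}

\section{A simple lower bound}

There are at most $2^{4(b+1)}$ points with $b$-bit homogeneous coordinates. So every realization of a polytope with $n$ vertices needs $b\ge\frac14\log_2n-1$ bits, and the bound of Corollary~\ref{cor:classes} has the optimal order. Conversely, by Theorem~\ref{thm:main}, a family of 3-polytopes that needs more than $O(\log n)$ bits must have unbounded branching depth. We do not know whether such a family exists.

\end{document}
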